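\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\rt}{\mathrm{r}}
\newcommand{\lf}{\mathrm{l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Skein-valued mirror curves of strips by Schwarz reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Shende proved that the skein-valued count of curves ending on an Aganagic--Vafa brane in a toric CY3 strip is, up to a scalar, the only solution of an explicit operator equation. We give a simpler proof. After a small deformation of the strip, the curves at infinity are transversely cut out disks given by Blaschke products. The equation they define is solved by a computation with two-strand braids.
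\end{abstract}

\maketitle

\section{Introduction}

There are two steps in computing a skein-valued curve count by the method of Ekholm and Shende \cite{ES-unknot}. The first is to find the holomorphic curves at infinity, whose boundaries add up to an operator annihilating the count. The second is to find the kernel of that operator.

Hu and Shende \cite{HS} carried out both steps for a brane at the end of a toric Calabi--Yau strip. Their operator quantizes the mirror curve, and its kernel is spanned by a ratio of skein dilogarithms. To find the operator, they compute Conley--Zehnder indices and then reduce to a toric orbifold surface. There the moduli spaces of disks are obstructed. The virtual counts are taken from Cho--Poddar \cite{CP} and Lau--Leung--Wu \cite{LLW}, and the latter rests in turn on an open/closed comparison, a blowup formula, and a calculation of Bryan and Leung. To find the kernel, they use a relative dilogarithm identity \cite{HSZ, Nakamura} and the eigenbasis of Hadji and Morton \cite{HM}.

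The proof given here needs none of these results. A strip resolves the hypersurface $uv=s^kt^l$, and we deform the right side to a product of distinct linear forms. At infinity the brane satisfies $t=\bar s$, so $s$ extends by reflection to the double of any holomorphic curve. For the curves of interest the extension has degree one. This excludes higher genus, extra boundary components and negative punctures at the same time, and leaves an explicit list of disks (Proposition \ref{prop:disks}). The operator equation is solved in Theorem \ref{thm:solve}, from the skein relations and Turaev's basis of the skein of the solid torus. It is derived from geometry in Theorem \ref{thm:main}. Together these give \cite[Theorems 2.3 and 4.6]{HS} and the resulting formula for the count. At $a=1$ we obtain uniqueness in the whole skein, where \cite{HS} has it in the positive part.

As in \cite{HS}, the general theory of skein-valued counting is taken as given; Section \ref{ssec:foundations} states what is used. We do not revisit the separate comparison with the topological vertex in \cite[Section 5]{HS}.

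The techniques have precedents. Lemma \ref{lem:slide} for $d>0$ is due to Morton \cite[Theorem 4.2]{Morton}, who used Hecke idempotents; we reprove it by the `bubble slide' computation for affine Hecke algebras, cf.\ \cite{BSW}. Dividing by the solution to prove uniqueness is a form of the conjugation in \cite{HS}. Blaschke products describe toric disks in \cite{CO}. Auroux \cite{Auroux} counts obstructed disks in Hirzebruch surfaces by deforming the complex structure, and disks in conic bundles are indexed by subsets of intersection points in \cite{AAK}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{An identity in the solid torus}

\subsection{Skeins with strands}\label{ssec:skein}

Fix a commutative $\bQ(q^{1/2})$-algebra $\Bbbk$ of scalars and a unit $a\in\Bbbk$; the value $a=1$ is allowed. Put $\{d\}=q^{d/2}-q^{-d/2}$ and $z=\{1\}$. In the HOMFLYPT skein of framed oriented tangles, a positive crossing minus a negative crossing is $z$ times the smoothing, a positive curl is $a$, and the unknot is $\bigcirc=(a-a^{-1})/z$.

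We draw tangles in $\bfT=[0,1]^2\times S^1$ by projecting to the square. The $S^1$ direction points into the page and supplies the framing. The longitude $P_{0,1}$ runs in this direction. The meridian $P_{1,0}$ is the clockwise boundary of the square, so it links the core positively.

Let $\cA_j$ be the skein of tangles with $j$ inputs at the bottom of the square and $j$ outputs at the top. It is an algebra under stacking, graded by winding around $S^1$, and $\cA_0=\Sk(\bfT)$ is commutative. A hat denotes the completion consisting of series in which the winding is bounded below. Closing the last strand on the right defines $\tr\colon\cA_j\to\cA_{j-1}$.

Let $x\in\cA_1$ be the strand which winds once around $S^1$ as it rises. For $F\in\Sk(\bfT)$, let $F^{\lf},F^{\rt}\in\cA_1$ be the results of placing $F$ to the left and to the right of a straight strand. Both operations are algebra homomorphisms. Their images commute with each other and with $x$, by sliding vertically. Writing $K_m=\tr(x^m)$, we have
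\begin{equation}\label{eq:closure}
\tr(x^mF^{\lf})=K_mF,\qquad \tr(F^{\rt})=P_{1,0}F,\qquad K_0=\bigcirc,\qquad K_1=aP_{0,1}.
\end{equation}

Turaev's theorem \cite{Turaev} says that $\Sk(\bfT)$ is the polynomial algebra on the closures of the $m$-strand braids $\sigma_1\cdots\sigma_{m-1}$, for $m\ge1$, each taken with both orientations. The torus knots $K_{\pm m}$ are these closures, up to powers of $a$ and crossing changes. A crossing change adds a multiple of a product of two such closures on fewer strands. So the $K_m$, $m\neq0$, are also free polynomial generators. The same then holds for the elements $P_d$, $d\neq0$, defined by the triangular substitution
\begin{equation}\label{eq:P}
1\pm za^{\mp1}\sum_{m\ge1}K_{\pm m}\tau^m=\exp\Big(\sum_{d\ge1}\frac{\{\pm d\}}{d}P_{\pm d}\,\tau^d\Big).
\end{equation}

\subsection{Moving a link across the strand}

\begin{lemma}\label{lem:slide}
For all $d\neq0$ we have $P_d^{\rt}=P_d^{\lf}+\{d\}x^d$.
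\end{lemma}

\begin{proof}
In $\cA_2$, let $\sigma$ be the positive crossing, and let $x_1,x_2$ be the commuting copies of $x$ on the left and right strands. Then $\sigma-\sigma^{-1}=z$, and $x_2=\sigma x_1\sigma$ by an isotopy. The map $\tr$ turns multiplication by $x_1$ on either side into multiplication by $x$, and
\[
\tr(\sigma^{\pm1})=a^{\pm1},\qquad \tr(x_2^m)=K_m^{\rt},\qquad \tr(\sigma^{\pm1}x_1^m\sigma^{\mp1})=K_m^{\lf},
\]
the last by a second Reidemeister move. Put $S_i=\tau x_i/(1-\tau x_i)$. Then
\[
S_2\sigma^{-1}=\sigma S_1+zS_1S_2,
\]
as one sees on multiplying by $1-\tau x_2$ on the left and by $1-\tau x_1$ on the right. Using this twice, together with $\sigma^{-2}=1-z\sigma^{-1}$, gives
\[
S_2-\sigma S_1\sigma^{-1}=z(1+S_1)S_2\sigma^{-1}=z(1+S_1)(\sigma S_1+zS_1S_2).
\]
Apply $za^{-1}\tr$. If $E$ denotes the series \eqref{eq:P} with the upper signs, the result is
\[
E^{\rt}-E^{\lf}=\frac{z^2\tau x}{(1-\tau x)^2}E^{\rt},
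\qquad\text{that is,}\qquad
\frac{E^{\rt}}{E^{\lf}}=\frac{(1-\tau x)^2}{(1-q\tau x)(1-q^{-1}\tau x)}.
\]
The logarithm of the last fraction is $\sum_{d\ge1}\{d\}^2x^d\tau^d/d$, which proves the case $d>0$. The relations we used are preserved on inverting $x_1,x_2,x,\sigma,a,q^{1/2}$ and replacing $K_m$ by $K_{-m}$. This gives the case $d<0$.
\end{proof}

\begin{lemma}\label{lem:scalar}
If $F\in\Sk(\bfT)$ and $F^{\rt}=F^{\lf}$, then $F$ is a scalar.
\end{lemma}

\begin{proof}
First, the powers of $x$ are linearly independent over $\Sk(\bfT)$, acting through $G\mapsto G^{\lf}$. Indeed, if $\sum_m x^mG_m^{\lf}=0$, then multiplying by $x^N$ and closing gives $\sum_m K_{m+N}G_m=0$. For large $N$, the $K_{m+N}$ are distinct generators which occur in none of the coefficients, so all $G_m$ vanish.

By Lemma \ref{lem:slide}, the hypothesis therefore says that the polynomial $F$ is unchanged by the substitution $P_d\mapsto P_d+\{d\}x^d$, with $x$ an indeterminate. Suppose $F$ has total degree $e>0$ in the $P_d$, with top part $F_e$. The terms of degree $e-1$ give $\sum_d\{d\}x^d\,\partial F_e/\partial P_d=0$. So all partial derivatives of $F_e$ vanish, a contradiction.
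\end{proof}

By Lemma \ref{lem:slide}, the series
\begin{equation}\label{eq:psi}
\Psi[\xi]:=\exp\Big(-\sum_{d\ge1}\frac{\xi^dP_d}{d\{d\}}\Big)
\qquad\text{satisfies}\qquad
\Psi[\xi]^{\rt}=(1-\xi x)\,\Psi[\xi]^{\lf}.
\end{equation}
Closing the strand by \eqref{eq:closure} gives $(\bigcirc-P_{1,0}-a\xi P_{0,1})\Psi[\xi]=0$. This equation, with constant term $1$, is the definition of the skein dilogarithm in \cite{HS}, so our notation agrees with theirs.

\subsection{The operator equation}

Let $c_+,c_-\in\partial\bfT$ be the input and output points of $\cA_1$. Let $X_m$ and $Y_m$ be the arcs in $\partial\bfT$ from $c_+$ to $c_-$ which run along the left and right sides of the square, respectively, while winding $m$ times around $S^1$. Thus $X_m$ follows the meridian and $Y_m$ opposes it. These are the arcs of \cite[Figure 1]{HS}, after sliding $c_\pm$ onto one meridian. They act by
\begin{equation}\label{eq:action}
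X_m\cdot F=x^mF^{\rt},\qquad Y_m\cdot F=x^mF^{\lf}.
\end{equation}

\begin{theorem}\label{thm:solve}
Given finitely many scalars $\alpha_i,\beta_j$, write
\[
A(x)=\prod_i(1-\alpha_ix)=\sum_mA_mx^m,\qquad B(x)=\prod_j(1-\beta_jx)=\sum_mB_mx^m.
\]
For any unit $a$, including $a=1$, the solutions $Z\in\widehat{\Sk}(\bfT)$ of
\begin{equation}\label{eq:operator}
\Big(\sum_mA_mX_m-\sum_mB_mY_m\Big)\cdot Z=0
\end{equation}
are exactly the scalar multiples of $Z_*=\prod_j\Psi[\beta_j]\big/\prod_i\Psi[\alpha_i]$.
\end{theorem}

\begin{proof}
By \eqref{eq:action}, the left side of \eqref{eq:operator} is $A(x)Z^{\rt}-B(x)Z^{\lf}$. By \eqref{eq:psi}, we have $A(x)Z_*^{\rt}=B(x)Z_*^{\lf}$, and this common value $U$ is invertible. Writing $Z=Z_*F$ turns the equation into $U(F^{\rt}-F^{\lf})=0$. Now apply Lemma \ref{lem:scalar} to each homogeneous part of $F$.
\end{proof}

\begin{remark}
The formula printed in \cite[Theorem 2.3]{HS} is $Z_*^{-1}$. That is the solution when $X_m$ and $Y_m$ are exchanged, i.e.\ for the opposite orientation of $\bfT$. With the stated conventions, the case $A=1$, $B=1-\xi x$ closes up to the defining equation of $\Psi[\xi]$, so the $\beta_j$ belong in the numerator. This also agrees with \cite[Lemma 2.2 and Theorem 5.3]{HS}.
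\end{remark}

\begin{remark}\label{rem:completion}
The same proof works coefficient by coefficient in a Novikov completion in which the $\alpha_i,\beta_j$ have positive area. If at $a=1$ one also completes in $z$, then the argument of Lemma \ref{lem:scalar} applies to the lowest power of $z$ with nonscalar coefficient, because $\{d\}=d\,z+O(z^3)$. For generic $a$ one may instead complete in the eigenbasis of \cite{HM}; then $F^{\rt}=F^{\lf}$ closes up to $P_{1,0}F=\bigcirc F$, and only the empty link has this eigenvalue.
\end{remark}

\section{Recollections on strips, and a deformation}

\subsection{Strips and branes}

A \emph{strip} is a toric threefold $X$ whose fan is the cone over a unimodular triangulation of the convex hull of $(0,0),(0,k),(1,0),(1,l)$, placed at height one.\footnote{Up to equivalence, the only other lattice polygon without interior points is twice the standard triangle. The operator of \cite{HS} is not defined for it, and we do not consider it either.} Number the $n=k+l\ge1$ triangles consecutively, starting at the edge from $(0,0)$ to $(1,0)$. A triangle has \emph{type $A$} if it has an edge on $\{0\}\times\bR$, and \emph{type $B$} otherwise. The interior edges give a chain of rational curves $C_1,\dots,C_{n-1}$, with K\"ahler parameters $Q_1,\dots,Q_{n-1}$. We denote the product $Q_1\cdots Q_{i-1}$ by $\alpha_i$ if triangle $i$ has type $A$, and by $\beta_i$ if it has type $B$.

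Let $s,t,u$ be the characters with exponents $(-1,0,1)$, $(1,0,0)$, $(0,1,0)$. Put $\ell_i=s$ in type $A$ and $\ell_i=t$ in type $B$, and set
\[
u_i=u/(\ell_1\cdots\ell_{i-1})\quad(1\le i\le n+1),\qquad v=1/u_{n+1}.
\]
The basis dual to the $i$-th cone consists of $u_i$, $u_{i+1}^{-1}$, and whichever of $s,t$ is not $\ell_i$. So the $i$-th toric chart is
\begin{equation}\label{eq:chart}
U_i=\{(s,t,u_i,u_{i+1}^{-1})\in\bC^4 : u_i\cdot u_{i+1}^{-1}=\ell_i\}\cong\bC^3.
\end{equation}

The brane $L$ of \cite{HS} is the Aganagic--Vafa brane on the $u$-axis of $U_1$. It is a solid torus, invariant under the compact two-torus $T'$ which fixes $st$. Its core bounds a disk $C_0$ in the $u$-axis, and the rest of $L$ is a ray of $T'$-orbits in the dense torus. Increasing $\arg u$ at fixed $\arg s$ gives the longitude, and increasing $\arg s$ at fixed $\arg u$ gives the meridian. We orient $L$ to match Section \ref{ssec:skein}.

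The classes $C_0,\dots,C_{n-1}$ form a basis of $H_2(X,L)$. The divisors $D_j=\{u_j=0\}$ miss $L$ and form the dual basis:
\begin{equation}\label{eq:dual}
D_j\cdot C_{i-1}=\delta_{ij}\qquad(1\le i,j\le n).
\end{equation}
Indeed, $u_i$ is a coordinate on $C_{i-1}$, and the other maps $u_j\colon X\to\bP^1$ are constant there. We suppress the Novikov variable of $C_0$, since its exponent is the winding number.

\subsection{Separating the linear forms}

For small $\epsilon=(\epsilon_1,\dots,\epsilon_n)\in\bC^n$, redefine
\[
\ell_i=s-\epsilon_it\quad\text{in type }A,\qquad \ell_i=t-\epsilon_is\quad\text{in type }B.
\]
Give $\bC^4\times(\bP^1)^{n-1}$ the coordinates $(s,t,u,v;u_2,\dots,u_n)$, and put $u_1=u$ and $u_{n+1}=1/v$. Let $X^\epsilon$ be cut out by the equations $u_i=\ell_iu_{i+1}$, $1\le i\le n$, with denominators cleared. It is covered by the open sets $\{u_i\neq\infty,\ u_{i+1}\neq0\}$, each of which has the form \eqref{eq:chart}. So the $X^\epsilon$ form a smooth family with $X^0=X$, and the divisors $D_j$ extend over it. (This is the usual simultaneous small resolution; cf.\ \cite{Katz}.) The map
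\[
\varpi=(s,t,u,v)\colon X^\epsilon\longrightarrow\{uv=\ell_1\cdots\ell_n\}\subset\bC^4
\]
is proper. If the $\epsilon_i$ are distinct, it is an isomorphism away from the origin: one can solve for all the $u_i$ as soon as $u\neq0$, or $v\neq0$, or at most one $\ell_i$ vanishes.

\subsection{The ideal boundary}\label{ssec:boundary}

Fix a rational number $0<\theta<n$. The vector $w=(1,\theta,2)$ generates a Hamiltonian circle action on $X$, for which $s,t,u,v$ have the positive weights $1,1,\theta,n-\theta$. The ideal boundary $\partial X$ is a high level set of its Hamiltonian. It carries the stable Hamiltonian structure given by $\omega|_{\partial X}$ and a connection form, and the Reeb flow is the circle action. The choice in \cite{HS} is $\theta=1$; allowing other values lets us include $X=\bC^3$.

The action complexifies, and we call its $\bR_{>0}$ part \emph{dilation}. Dilation identifies $\bR\times\partial X$ with $X\setminus\varpi^{-1}(0)$. The torus $\bT=L\cap\partial X$ is one $T'$-orbit, and we scale $s,t,u$ to equal $1$ at a point of it. Then $\bR\times\bT$ becomes
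\begin{equation}\label{eq:cone}
\Lambda=\{t=\bar s\neq0,\ |u|=|s|^\theta\}.
\end{equation}

Since the $\ell_i$ are linear, the action persists on $X^\epsilon$, and \eqref{eq:cone} still defines a cone there. Choose a smooth circle-invariant function $\rho>0$ on $\bC^4\setminus0$, homogeneous of degree one under dilation, and equal to $|st|^{1/2}$ near $\varpi(\Lambda)$. The compact manifolds $\{\rho=1\}\subset X^\epsilon$ form a smooth family. The equivariant Ehresmann theorem identifies them with $\partial X$, preserving the coordinates $(s,t,u)$ near $\bT$. The connection form $d^c\log\rho$ equals $\frac12d\arg(st)$ near $\bT$, so it vanishes on $\bT$. The complex structure of $X^\epsilon$ is cylindrical for this form. On the horizontal distribution it is tamed by $\omega|_{\partial X}$, because taming is an open condition.

Thus $(X^\epsilon\setminus\varpi^{-1}(0),\Lambda)$ is the symplectization $(\bR\times\partial X,\bR\times\bT)$, equipped with a small cylindrical perturbation of the toric complex structure. Curves are always counted after a perturbation. We use this one, with distinct $\epsilon_i$; see also Remark \ref{rem:choice}.

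The Reeb flow for time $\phi$ multiplies $st$ by $e^{2i\phi}$. So the shortest chords of $\bT$ have length $\pi$, and form a Morse--Bott family parametrized by $\bT$. Let $c$ be the one starting at $(s,t,u)=(1,1,1)$. Its trivial strip is $(s,t,u)=(\zeta,\zeta,\zeta^\theta)$, for nonzero $\zeta$ in the closed upper half plane $\bH$. As in \cite[Section 2]{ES-unknot}, we count curves at the index one chord of a Morse perturbation by counting curves asymptotic to the fixed member $c$ of this family.

\section{The operator equation from geometry}

\subsection{Recollections on curve counting}\label{ssec:foundations}

Given a spin structure on $L$, Ekholm and Shende \cite{ES-skeins, ES-bare} define $Z_{X,L}$ by summing over compact, possibly disconnected, bare holomorphic curves of all genera. Each curve is weighted by its signed multiplicity, by $z^{-\chi}$, by the Novikov monomial $Q^\gamma$ of its class $\gamma\in H_2(X,L)$, and by its boundary in $\Sk(L)$. Following \cite{HS}, we put $a=1$. We use one general fact about this count. All curves in the symplectization are understood to have finite energy.

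\begin{lemma}[{\cite[Section 3]{ES-unknot}; see also \cite[Section 3]{SS}}]\label{lem:ES}
Suppose that in $(\bR\times\partial X,\bR\times\bT)$:
\begin{enumerate}
\item every connected holomorphic curve without positive punctures is constant;
\item apart from the trivial strip, the connected curves whose only positive puncture is at $c$ are, up to translation, finitely many embedded disks $\delta$, each without negative punctures and transversely cut out of index one.
\end{enumerate}
Then the count at infinity $\mathbf{A}=\sum_\delta\sign(\delta)\,Q^{[\delta]}\,[\partial\delta]$ satisfies $\mathbf{A}\cdot Z_{X,L}=0$.
\end{lemma}

Here the classes $[\delta]$ are defined using a fixed cap for $c$. The lemma comes from the one-dimensional space of curves in $X$ with a positive puncture at $c$. Its boundary points at finite distance cancel in the skein. By SFT compactness and the hypotheses, each remaining end is a disk $\delta$ together with a compact curve.

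The references treat contact boundaries, where (1) and the absence of negative punctures follow from action considerations. We will check these conditions directly. The compactness theorem \cite{BEHWZ} covers stable Hamiltonian boundaries, and \cite{HS} uses the argument in this same generality.

\subsection{The curves at infinity}

For real $h\neq0$, consider on $\bH$ the functions
\begin{equation}\label{eq:st}
s=\zeta-ih,\qquad t=\zeta+ih.
\end{equation}
If $h>0$, then $s/t$ maps the interior of $\bH$ isomorphically onto the open unit disk. So each $\ell_j$ of type $A$ has one simple zero $\zeta_j$, these zeros are distinct interior points, and the $\ell_j$ of type $B$ do not vanish. If $h<0$, the types are exchanged. For any subset $I$ of the indices of type $A$ (if $h>0$) or of type $B$ (if $h<0$), put
\begin{equation}\label{eq:u}
u=(\zeta+i|h|)^\theta\prod_{j\in I}\frac{\zeta-\zeta_j}{\zeta-\bar\zeta_j},\qquad v=\frac{\ell_1\cdots\ell_n}{u}.
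\end{equation}
These formulas define a holomorphic disk $\delta_{h,I}$ with boundary on $\Lambda$ and a positive puncture at $c$. It is embedded, since $s$ is a coordinate on it. Dilation acts on these disks by rescaling $h$.

\begin{proposition}\label{prop:disks}
A connected holomorphic curve in $(X^\epsilon\setminus\varpi^{-1}(0),\Lambda)$ with no positive puncture is constant. One whose only positive puncture is at $c$ is the trivial strip or some $\delta_{h,I}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the domain with its punctures filled in. The functions $s,t,u,v$ have positive weights, so they extend by zero over the negative punctures. If $\partial\Sigma$ is empty, there is no positive puncture, and all four functions are constant. Otherwise, since $s=\bar t$ on the boundary, the function $s$ on $\Sigma$ and the function $\bar t$ on $\overline\Sigma$ glue to a function $\hat s$ on the double. It is holomorphic away from the positive puncture.

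Suppose there is no positive puncture. Then $\hat s$ is constant, and nonzero by \eqref{eq:cone}. Hence $uv=\prod\ell_j$ is a nonzero constant. So $u$ has no zeros and has constant modulus on $\partial\Sigma$, and the curve is constant.

Now suppose there is a positive puncture at $c$. Since $\arg s$ increases by $\pi$ along $c$, the only pole of $\hat s$ is simple. Therefore the double is $\bP^1$, and $\Sigma$ is a disk. Identify it with $\bH\cup\infty$, with the positive puncture at $\infty$. Then $\hat s$ is an affine function of $\zeta$, and the asymptotic condition makes its leading coefficient positive. After an automorphism of $\bH$, we have \eqref{eq:st} for a unique $h\in\bR$.

If $h\neq0$, then $s$ and $t$ have no common zero, so there are no negative punctures. The function $b=u/(\zeta+i|h|)^\theta$ is holomorphic on $\bH$, has modulus one on $\bR$, and tends to $1$ at infinity. It is thus a finite Blaschke product. Since $uv=\prod\ell_j$, its zeros are simple and lie among the $\zeta_j$. This is \eqref{eq:u}.

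If $h=0$, the only negative puncture is $\zeta=0$. Now $b=u/\zeta^\theta$ has no zeros, and its modulus tends to $1$ at the boundary and at both punctures. So $b=1$, and the curve is the trivial strip.
\end{proof}

Identify $L$ with $S^1\times\bC$ so that the coordinates on its end are $(\arg u,s)$. The coordinate vector fields trivialize $TL$, and so define one of the two spin structures on $L$. We call it the \emph{product} spin structure.

\begin{lemma}\label{lem:sign}
Each $\delta_{h,I}$ is transversely cut out, of index one. For the product spin structure, its sign is $\sign(h)$, up to a sign common to all the disks.
\end{lemma}

\begin{proof}
Along $\delta=\delta_{h,I}$, the product $uv$ has only simple zeros, so $u$ and $v$ have no common zero. Hence the projection $(s,t)$ is a submersion there, and $u\partial_u-v\partial_v$ trivializes its vertical tangent bundle. We get a holomorphic extension of constant bundle pairs
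\[
0\to(\bC,i\bR)\to\delta^*(TX^\epsilon,T\Lambda)\to(\bC^2,\{t=\bar s\})\to0.
\]
Split it smoothly, using the coordinates $(\log(u/(st)^{\theta/2}),s,t)$ near the boundary and the puncture. The resulting framing of $T\Lambda$ is the product framing. The linearized Cauchy--Riemann operator becomes triangular, with $\bar\partial$ in each diagonal entry.

Use the rescalings of $\zeta$ to normalize $s/\zeta\to1$ at infinity. The variations which keep the chord $c$ fixed are then $O(|\zeta|^{-\eta})$ in the first component and $O(|\zeta|^{1-\eta})$ in the other two, for a small weight $\eta>0$. With these conditions the three diagonal problems double to $\mathcal O(-1),\mathcal O,\mathcal O$ on $\bP^1$. So the operator is surjective, and its kernel projects isomorphically onto the real two-dimensional space of constant variations of $s$. Dividing by the real translations of $\zeta$ leaves the line spanned by $\partial_h$.

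Now scale the off-diagonal term to zero. This is a path of surjective operators along which the boundary framing, the asymptotic operator and the identification of the kernel stay fixed. Its endpoint does not depend on $h$ or $I$. Hence $\partial_h$ is positively oriented for all the disks, or negatively oriented for all of them. The sign of a disk compares this orientation with the generator of dilation, which is $h\partial_h$.
\end{proof}

\subsection{The count}

\begin{theorem}\label{thm:main}
Let $X$ be a strip with parameters $\alpha_i,\beta_j$, and give $L$ the spin structure other than the product one. Up to an overall sign, the skein-valued count of curves at infinity with one positive puncture at $c$ is
\[
\mathbf{A}=\sum_mA_mX_m-\sum_mB_mY_m.
\]
We have $\mathbf{A}\cdot Z_{X,L}=0$, and $Z_{X,L}$ is a scalar multiple of $\prod_j\Psi[\beta_j]\big/\prod_i\Psi[\alpha_i]$.
\end{theorem}

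\begin{proof}
By Proposition \ref{prop:disks} and Lemma \ref{lem:sign}, the hypotheses of Lemma \ref{lem:ES} hold, and the disks to be counted are the $\delta_{\pm1,I}$. We read off their boundaries, classes and signs.

Along the boundary of $\delta_{h,I}$, the angle $\arg s$ moves monotonically through half a turn, increasing if $h>0$ and decreasing if $h<0$. The angle $\arg u$ changes by $2\pi|I|-\pi\theta$. The term $-\pi\theta$ is common to all the disks, and is removed by sliding the ends of $c$ onto one meridian. So the boundary is $X_{|I|}$ if $h>0$, and $Y_{|I|}$ if $h<0$.

Choose the cap so that $\delta_{-1,\emptyset}$ has class zero. On $\delta_{h,I}$, the zeros of $u_j=u/(\ell_1\cdots\ell_{j-1})$ are simple, and are the $\zeta_i$ with $i\in I$ and $i\ge j$. By \eqref{eq:dual},
\[
[\delta_{h,I}]=\sum_{i\in I}(C_0+\dots+C_{i-1}).
\]
So its Novikov weight is $\prod_{i\in I}\alpha_i$ if $h>0$, and $\prod_{i\in I}\beta_i$ if $h<0$.

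Changing the spin structure multiplies the sign of a disk by $-1$ for each turn of its boundary around the longitude. By Lemma \ref{lem:sign}, the sign is therefore $(-1)^{|I|}\sign(h)$. Summing over subsets of each type,
\[
\mathbf{A}=\sum_{I\text{ of type }A}\Big(\prod_{i\in I}(-\alpha_i)\Big)X_{|I|}-\sum_{I\text{ of type }B}\Big(\prod_{i\in I}(-\beta_i)\Big)Y_{|I|},
\]
which is the asserted operator. It annihilates $Z_{X,L}$ by Lemma \ref{lem:ES}. The last claim follows from Theorem \ref{thm:solve} and Remark \ref{rem:completion}.
\end{proof}

\begin{remark}
For the product spin structure, replace every $\alpha_i$ and $\beta_j$ by its negative. In the classical limit $X_m\mapsto yx^m$, $Y_m\mapsto x^m$, the equation $\mathbf{A}=0$ becomes the mirror curve $yA(x)=B(x)$.
\end{remark}

\begin{remark}\label{rem:choice}
The degree argument in Proposition \ref{prop:disks} also applies at $\epsilon=0$. It shows there too that a nontrivial curve with positive puncture $c$ has no negative puncture, and that the nonconstant curves without positive punctures lie in the spheres contracted by $\varpi$. So near the toric structure the only possible degeneration is sphere bubbling, which has codimension two, and the count at infinity does not depend on the choice of small perturbation. These spheres are the reason virtual counts are needed in \cite{HS}; separating the $\ell_i$ removes them.
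\end{remark}

\end{document}
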